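\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Describing West-$t$-stack-sortable permutations]{Describing West-$t$-stack-sortable permutations with decorated patterns of least depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Patterns, Permutations, Sorting, Quantifier alternation}

\begin{abstract}
We show that, for every $t$, the permutations sorted by $t$ passes through a stack are the avoiders of a finite set of decorated patterns, and that the least possible nesting depth of these patterns is exactly $\fl{t/2}$. Descriptions of this kind were known for $t\le 3$. More generally, we describe by finitely many decorated patterns the preimage, under any number of passes, of any set defined by finitely many mesh patterns.
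\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We write permutations in one-line notation, and $\id_n$ stands for $12\dotsm n$. To pass a permutation $\pi$ through a \emph{stack}, read it from left to right. Before an entry is pushed, all smaller entries on the stack are popped to the output, and when the input ends the stack is emptied. The output is denoted $S(\pi)$. If $S^t(\pi)$ is the identity then $\pi$ is \emph{West-$t$-stack-sortable}, and $\cW_t$ denotes the set of these permutations.

Knuth~\cite{K} proved that $\cW_1$ consists of the avoiders of $231$. West~\cite{W} described $\cW_2$ by $2341$ and the barred pattern $3\bar5241$, which is a mesh pattern in the sense of Br\"and\'en and Claesson~\cite{BC}. \'Ulfarsson~\cite{U} introduced decorated patterns and described $\cW_3$ by ten of them. He also asked whether his method for finding preimages of patterns could be made into an algorithm. For a single pass, Claesson and \'Ulfarsson~\cite{CU} did this for classical patterns, and Magnusson and \'Ulfarsson~\cite{MU} did it for certain mesh patterns.

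For general $t$ the closest result is due to Albert, Bouvel and F\'eray~\cite{ABF}. They showed that $\cW_t$ is defined by a first-order sentence about the orders of positions and values, and that this sentence can be found automatically. Xu~\cite{X} had earlier stated a criterion in terms of subsequences of length $t+2$ with side conditions, which we do not use. As far as we know, no description by finitely many forbidden decorated patterns has been given even for $t=4$; compare the discussion in Defant~\cite{D1}.

Each of the first three values of $t$ called for a new kind of pattern. We show that no further kind is ever needed, provided that decorations are nested, as \'Ulfarsson's definition allows. We also determine how much nesting is needed. Our main result, Theorem~\ref{thm:main}, says that
\begin{quote}
\emph{$\cW_t$ is the set of avoiders of finitely many decorated patterns of depth at most $\fl{t/2}$, and no smaller depth is possible.}
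\end{quote}
This also gives the exact place of $\cW_t$ in the quantifier alternation hierarchy, which sharpens the result of~\cite{ABF}. The upper bound is a special case of Theorem~\ref{thm:preim}, which handles preimages of arbitrary mesh patterns under any number of passes and answers \'Ulfarsson's question. The sets of patterns are computable, but our construction makes them very large and we do not list them.

The next section fixes the notions of pattern and depth.

\section{Generalized permutation patterns}

A \emph{word} is a finite sequence of distinct real numbers, and a \emph{factor} is a block of consecutive entries. We write $w^{>v}$ for the subsequence of entries of $w$ that exceed $v$, allowing $v=-\infty$. The \emph{skew sum} $u\ominus w$ is $u$ followed by $w$, with the values shifted so that all of $u$ lies above all of $w$.

An occurrence of a \emph{classical pattern} $\tau$ of length $k\ge1$ is a subsequence in the same relative order as $\tau$. The horizontal and vertical lines through the occurrence cut the diagram of the word into open \emph{boxes} $(i,j)$, $0\le i,j\le k$, with $(0,0)$ at the lower left.

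\subsection{Decorated patterns}

\begin{definition}[\'Ulfarsson~\cite{U}]
A \emph{decorated pattern} is a classical pattern $\tau$ together with a finite set of \emph{decorations} $(R,Q)$, where $R$ is a set of boxes and $Q$ is a previously defined decorated pattern. An occurrence is an occurrence of $\tau$ such that, for each decoration $(R,Q)$, the word formed by the entries in the boxes of $R$ \emph{avoids} $Q$, that is, has no occurrence of $Q$.
\end{definition}

The \emph{depth} of a decorated pattern is $0$ if it has no decorations, and otherwise one more than the largest depth of a pattern $Q$ in a decoration. We write $\Av(B)$ for the set of permutations avoiding every pattern in $B$.

The decoration $(R,1)$ says that $R$ is empty, and we then call $R$ \emph{shaded}. \emph{Mesh patterns} are those with no other decorations, so they have depth at most $1$. West's theorem says that $\cW_2=\Av(2341,M)$, where $M$ is $3241$ with the box $(1,4)$ shaded. The patterns for $\cW_3$ in~\cite{U} use shaded regions and regions avoiding $12$, so they also have depth at most $1$. A pattern with a region that must avoid $M$ has depth at least $2$.

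Two features of the definition cause most of the work below. The entries of an occurrence lie in no box, so they are missing from every region. Also, the pattern $Q$ sees only the word inside its region, and cannot compare that word with anything outside.

\subsection{Depth and quantifiers}

As in~\cite{ABF}, we regard a permutation as a set with two linear orders, by position and by value. A $\Sigma_k$ sentence consists of $k$ alternating blocks of quantifiers, the first existential, followed by a quantifier-free formula. A $\Pi_k$ sentence is the negation of one.

\begin{lemma}\label{lem:logic}
If $B$ is a finite set of decorated patterns of depth at most $d$, then $\Av(B)$ is defined by a $\Pi_{d+1}$ sentence.
\end{lemma}

\begin{proof}
We show by induction that containment of such a pattern is $\Sigma_{d+1}$. Quantify the entries of the occurrence existentially. Membership of a region is then a quantifier-free condition, so each decoration is a $\Pi_d$ condition.
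\end{proof}

\section{Finding preimages of patterns}

We first perform all the passes at once. We then describe their effect by \emph{certificates}, which are more permissive than decorated patterns, and finally convert certificates into decorated patterns.

\subsection{A row of stacks}

Take stacks numbered $1,2,3,\dotsc$. To push $x$ onto stack $j$, pop the entries smaller than $x$ one at a time, pushing each onto stack $j+1$ by the same rule, and then place $x$ on stack $j$. The \emph{run} of a word pushes its entries onto stack $1$ in order. The stacks are \emph{not} emptied at the end. \emph{Step} $p$ consists of all the moves caused by reading the entry at position $p$.

Let $a_j(p)$ be the largest entry that enters stack $j$ in step $p$, or $-\infty$ if there is none. The \emph{reach} of step $p$ is the largest $j$ with $a_j(p)>-\infty$. The \emph{height} $\hgt(w)$ is the largest reach of a step, and is $0$ for the empty word. For example, $213$ has height $3$, while $2413$ has height $2$.

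This is the familiar right-greedy use of stacks in series, see~\cite{W,Sm}. The final contents of the stacks are the columns of Zhang's stack-sorting tableau~\cite{Z}, and part (a) below is a form of an observation of Defant~\cite{D2}.

\begin{lemma}\label{lem:run}
The run of a word $w$ has the following properties.
\begin{enumerate}
\item[(a)] The entries larger than $v$ move only in steps that read such an entry, and they move as in the run of $w^{>v}$.
\item[(b)] Within a step, entries enter each stack in increasing order. If step $p$ has reach $g$, then $a_1(p)>\dots>a_g(p)$, and these are the tops of stacks $1,\dotsc,g$ after the step.
\item[(c)] The entry $y$ at position $s$ enters stack $j+1$ in the first step $p>s$ with $a_j(p)>y$, and never enters it if there is no such step.
\item[(d)] Let step $p$ have reach at least $k\ge1$, and let $X$ be a factor starting at position $p+1$. No entry enters stack $k+1$ while $X$ is read if and only if
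\[
\hgt(X)\le k\quad\text{and}\quad \hgt\bigl(X^{>a_i(p)}\bigr)<i\quad\text{for }1\le i\le k.
\]
In that case no earlier entry moves while $X$ is read, and the entries of $X$ move as in the run of $X$.
\item[(e)] No increasing subsequence of $w$ is longer than $\hgt(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An entry leaves a stack exactly when a larger one arrives there. This gives (a), by induction on the number of the stack.

Suppose $x_1<x_2<\dotsb$ enter a stack in one step. Then $x_1$ pops the entries below $x_1$ in value, and $x_{i+1}$ pops $x_i$ and the entries with values between $x_i$ and $x_{i+1}$. All of these leave in increasing order, so (b) follows by induction.

In (c), the entry $y$ can leave stack $j$ only in a step $p>s$ with $a_j(p)>y$. Suppose it is in stack $i\le j$ when such a step begins. It is popped because $a_i(p)>y$. If $i<j$, then by (b) it enters stack $i+1$ before $a_{i+1}(p)$ does, so it is popped again. This continues until it enters stack $j+1$.

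For (d), suppose nothing enters stack $k+1$. Then $a_k(p)$ does not move. If $a_i(p)$ moved for some $i<k$, it would pop $a_{i+1}(p)$. Hence none of $a_1(p),\dotsc,a_k(p)$ moves, and $X$ runs on top of them as it would on empty stacks, with only entries smaller than $a_i(p)$ entering stack $i$. By (a) this gives the inequalities. Conversely, the inequalities say that the run of $X$ uses only the first $k$ stacks and fits on top of these entries.

Finally, if $x<y$ and $x$ precedes $y$ in $w$, then $x$ leaves each stack before $y$ is placed on it. So the entries of an increasing subsequence end in different stacks, which is (e).
\end{proof}

Fix $t\ge1$. For a permutation $\pi$ of length $n$, let $\pi^+$ be $\pi$ followed by the \emph{added} entries $n+1,\dotsc,n+t$. In the run of $\pi^+$ the word entering stack $2$ is $S(\pi)$ followed by $n+1,\dotsc,n+t-1$. Repeating this, the word entering stack $t+1$ is $S^t(\pi)$. Let $e(y)$ be the step in which $y$ enters stack $t+1$. By Lemma~\ref{lem:run}(b),
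\begin{equation}\label{eq:order}
S^t(\pi)\text{ lists the entries $y$ by increasing $e(y)$, and ties by increasing value.}
\end{equation}

\subsection{Certificates}

Suppose some entries of a word $w$ are \emph{marked}. An \emph{interval} is a range of positions specified by two ends. Each end is either an end of the word or the position of a marked entry, which may be included or excluded. If $I$ is an interval and $v$ is a marked entry or $-\infty$, the \emph{window} $(I,v)$ is the word of all entries larger than $v$ with positions in $I$, marked entries included. The window is \emph{faithful} if the moves made by entries larger than $v$ during the steps in $I$ are exactly the moves in the run of the window.

\begin{definition}
A \emph{certificate} in $w$ consists of
\begin{itemize}
\item a nonempty set of marked entries;
\item a list of faithful windows $W$, each with a \emph{bound} $h_W\ge\hgt(W)$;
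\item a set of open rectangles that contain no entry of $w$, and whose sides pass through marked entries or lie on the border of the diagram.
\end{itemize}
Its \emph{size} is the number of marked entries plus the number of windows. A \emph{copy} of it in a word $w'$ is a subsequence of $w'$ in the same relative order as the marked entries, for which the corresponding windows have heights at most the given bounds and the corresponding rectangles are empty.
\end{definition}

Windows in a copy are not required to be faithful. A prime denotes the counterpart in a copy of a marked entry, position, interval or window. A union of certificates in $w$ is a certificate, and a copy of the union includes a copy of each part.

\begin{lemma}\label{lem:cert}
For every $j\ge1$ there is a number $c_j$ such that the following hold in every word.
\begin{enumerate}
\item[$(A_j)$] Suppose step $p$ has reach at least $j$. There is a certificate of size at most $c_j$, with all bounds at most $j-2$, that marks $a_1(p),\dotsc,a_j(p)$ and whose copies satisfy $a_i(p')\ge a_i(p)'$ for $i\le j$.
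\item[$(N_j)$] Suppose no entry larger than $v$ enters stack $j$ during the steps in $I$, where $v$ and the ends of $I$ are given by marked entries or borders. These marks extend to a certificate of size at most $c_j$, with all bounds at most $j-1$, in whose copies no entry larger than $v'$ enters stack $j$ during the steps in $I'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(A_1)$, mark the entry at $p$ and list no windows. For $(N_1)$, the window $(I,v)$ is empty, and we list it with bound $0$. Now let $j\ge2$.

For $(A_j)$, let $y=a_j(p)$ have position $s$. By Lemma~\ref{lem:run}(c), no entry larger than $y$ enters stack $j-1$ strictly between steps $s$ and $p$. Take the certificate $(N_{j-1})$ for this fact, together with $(A_{j-1})$ for $p$. In a copy we have $a_{j-1}(p')\ge a_{j-1}(p)'>y'$, and $p'$ is the first step after $s'$ with this property. So $y'$ enters stack $j$ in step $p'$.

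For $(N_j)$, let $s$ be the last step before $I$ with $a_{j-1}(s)>v$, or $s=0$ if there is none. Let $I^+$ extend from just after $s$ to the right end of $I$, and let $W=(I^+,v)$. By the hypothesis and the choice of $s$, no entry larger than $v$ enters stack $j$ during $I^+$.

If $s=0$, then $W$ is faithful by Lemma~\ref{lem:run}(a), and it suffices to list it with bound $j-1$. If $s>0$, apply Lemma~\ref{lem:run}(d) to the word of entries larger than $v$, with $k=j-1$. It shows that $W$ is faithful, that $\hgt(W)\le j-1$, and that the window $(I^+,a_i(s))$ has height at most $i-1$ for each $i<j$. These smaller windows are faithful by Lemma~\ref{lem:run}(a). List all $j$ windows with these bounds, and add the certificate $(A_{j-1})$ for $s$. In a copy we have $a_i(s')\ge a_i(s)'>v'$ for $i<j$. The other direction of Lemma~\ref{lem:run}(d) now shows that no entry larger than $v'$ enters stack $j$ during $(I^+)'$.

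The sizes are bounded in terms of $j$ by induction.
\end{proof}

The loss of two in $(A_j)$ is the reason that one level of nesting will pay for two passes.

\subsection{From certificates to decorated patterns}

A window can contain marked entries, so it is not a region in the sense of a decorated pattern. We will mark more entries, until the unmarked parts of each window have no influence on the rest of it.

A \emph{filler of weight $k\ge1$} in a word $W$ is a factor occupying positions $p+1,\dotsc,q$, with $p<q$, such that
\begin{itemize}
\item steps $p$ and $q$ have reach exactly $k$, and no step between them has greater reach;
\item no entry lying in stacks $1,\dotsc,k$ after step $q$ moves later.
\end{itemize}
The entry at position $p$ is the \emph{anchor} of the filler.

Suppose we are given disjoint fillers of $W$, none containing the anchor of another, and let $P$ be the word left when they are deleted. By Lemma~\ref{lem:run}(d), only the entries of a filler move while it is read, and afterwards they never move again. So the entries of $P$ move in the run of $W$ as they do in the run of $P$. In particular $\hgt(P)\le\hgt(W)$.

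For a filler of weight $k$ and for $i\le k$, let $\alpha_i$ be the top of stack $i$ after the anchor is read. Let $\beta_i$ be the largest entry to enter stack $i$ in a later step of the run of $P$, or $-\infty$ if there is none. Both are determined by $P$ and the anchor. Call a word $X$ \emph{admissible} for this filler if it is empty or satisfies the following conditions.
\begin{enumerate}
\item[(F1)] $\hgt(X)\le k$, and $\hgt(X^{>\alpha_i})<i$ for $1\le i\le k$.
\item[(F2)] Every entry of $X$ exceeds $\beta_k$.
\item[(F3)] The last entry of $X$ exceeds $\beta_1$.
\item[(F4)] For $1<i<k$, the last step of $X^{>\beta_i}$ has reach at least $i$.
\end{enumerate}

\begin{lemma}\label{lem:filler}
Each filler is admissible. If the fillers are replaced by arbitrary admissible words, the resulting word has the same height as $P$.
\end{lemma}

\begin{proof}
A filler satisfies (F1) by Lemma~\ref{lem:run}(d). The entries $a_1(q)>\dots>a_k(q)$ belong to it and never move after step $q$, so $a_i(q)>\beta_i$. This gives (F3) and (F4). After step $q$ all entries of the filler lie in the first $k$ stacks, so $a_k(q)$ is the smallest of them. This gives (F2).

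Now let $X$ be admissible and nonempty. We claim that every entry left in stack $i$ by the run of $X$ exceeds $\beta_i$. For $i=k$ and $i=1$ this follows from (F2) and (F3). For the other $i$, note that $\beta_i\le\beta_1$ by Lemma~\ref{lem:run}(b). So $X$ and $X^{>\beta_i}$ have the same last entry, and (F4) shows that the last step of $X$ leaves an entry larger than $\beta_i$ on top of stack $i$.

Follow the run of the new word. We show inductively that the entries of $P$ move as in the run of $P$. When an anchor has been read, the first $k$ stacks have tops $\alpha_1,\dotsc,\alpha_k$. By (F1) and Lemma~\ref{lem:run}(d), the inserted word then moves no earlier entry, and its steps have reach at most $k$, which is the reach of the anchor. By the claim, no entry of $P$ later pops an inserted entry. This continues the induction and proves the lemma.
\end{proof}

Windows may overlap, so the fillers have to be chosen for all of them at once.

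\begin{lemma}\label{lem:mark}
Consider a certificate of size at most $c$ with all bounds at most $h$. By marking a number of further entries that is bounded in terms of $c$ and $h$, we can ensure that every maximal unmarked factor of every window is a filler of that window.
\end{lemma}

\begin{proof}
There are at most $c+1$ maximal ranges $J$ of unmarked positions, and we treat them separately. The interval of each window either contains $J$ or misses it. We consider only the windows $W=(I,v)$ with $J\subseteq I$, and we assume there is at least one.

For $p\in J$, let $r_W(p)$ be the number of $i$ with $a_i(p)>v$ in the run of the whole word. By faithfulness this is the reach of the corresponding step of $W$, or $0$ if the entry at $p$ is not in $W$. Call the vector $r(p)=(r_W(p))_W$ the \emph{profile} of $p$, and call its largest coordinate the \emph{weight} of $p$. The weight is at most $h$, and is attained by a window with the lowest $v$. Lemma~\ref{lem:run}(d), applied to that window, gives the following.

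\smallskip
\noindent$(*)$ \emph{Let $p<q$ lie in $J$, let $p$ have weight $k\ge1$, and suppose no position in $(p,q]$ is heavier. Then $a_1(p),\dotsc,a_k(p)$ do not move during $(p,q]$, and $a_i(q)<a_i(p)$ for $i\le k$. Hence $r(q)\le r(p)$ in every coordinate.}
\smallskip

A \emph{stretch} is a maximal set of positions in $J$ of the same positive weight with no heavier position between any two of them. A \emph{class} is the set of positions of a stretch that have a given profile. By $(*)$, a stretch splits into at most $ch$ classes, which follow one another from left to right.

For every class $p_1<\dots<p_m$ with $m\ge h+2$, declare the range $(p_1,p_{m-h}]$ \emph{hidden}. Mark all entries of positive weight that are not hidden. For two different classes, either the closed ranges $[p_1,p_{m-h}]$ are disjoint or the lighter lies in the interior of the heavier. So the maximal hidden ranges are disjoint, and each is preceded by its position $p_1$, which is marked.

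Take such a range, put $q=p_{m-h}$, and let $W$ be one of the windows. If $r_W(p_1)=0$, then by $(*)$ the range contains no entry of $W$. Otherwise let $k=r_W(p_1)$. In $W$ the steps at $p_1$ and $q$ have reach $k$, and by $(*)$ no step between them has greater reach.

Suppose that an entry lying in stack $i\le k$ after step $q$ moves later in the run of $W$. Then the top entry $a_i(q)$ also moves. By $(*)$, after step $p_m$ this stack holds the $h+1$ entries
\[
a_i(p_{m-h})>\dots>a_i(p_m),
\]
all of which belong to $W$. They must all leave, in increasing order. Lemma~\ref{lem:run}(e), applied to the word entering stack $i+1$, gives $\hgt(W)>h$, a contradiction. So the entries of $W$ in the range form a filler with a marked anchor. Every unmarked entry of $W$ in $J$ is hidden, so these fillers are the maximal unmarked factors.

It remains to count. Let $n_k$ be the number of marked positions in $J$ of weight at least $k$. Two marked positions of weight $k$ in different stretches have a heavier position between them. If that position is hidden, then the marked position preceding its maximal hidden range is at least as heavy and also lies between them. So the marked positions of weight $k$ meet at most $n_{k+1}+1$ stretches. Each class contains at most $h+1$ marked positions. Therefore
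\[
n_k+1\le(n_{k+1}+1)\bigl(1+ch(h+1)\bigr).
\]
Since $n_{h+1}=0$, we get $n_1<(1+ch(h+1))^h$.
\end{proof}

We say that a decorated pattern \emph{enforces} a certificate in $w$ if it has an occurrence in $w$ that includes the marked entries, and in every occurrence of it, in any word, the corresponding entries form a copy of the certificate.

\begin{proposition}\label{prop:enforce}
For all $h\ge0$ and $c\ge1$ there is a finite set of decorated patterns of depth at most $\fl{h/2}+1$ such that every certificate of size at most $c$, with bounds at most $h$, is enforced by one of them.
\end{proposition}

\begin{proof}
We use induction on $h$, for all $c$ at once. We first construct two families of finite sets of patterns.
\begin{itemize}
\item For $0\le k\le h$, a set $\cH_k$ of depth at most $\fl{k/2}$. A word contains a member of it if and only if the height of the word exceeds $k$.
\item For $1\le k\le h-2$, a set $\cG_k$ of depth at most $\fl{k/2}+1$. A word contains a member of it if and only if the word is nonempty and its last step has reach at most $k$.
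\end{itemize}

Take $\cH_0=\{1\}$ and $\cH_1=\{12\}$. For $k\ge2$, Lemma~\ref{lem:run}(c) shows that a word has height greater than $k$ exactly when it has an entry $y$ and a later step $p$ with $a_k(p)>y$. Mark $y$ and add the certificate $(A_k)$ for $p$. Any word with a copy of this certificate has height greater than $k$. The bounds are at most $k-2$, so by induction finitely many patterns of depth at most $\fl{k/2}$ enforce all the certificates arising in this way. Let $\cH_k$ consist of one enforcing pattern, from this finite supply, for each of them.

Define $\cG_k$ in the same way, using $(N_{k+1})$ with $v=-\infty$ and with the interval that starts at the last entry, includes it, and extends to the end of the word. Here the bounds are at most $k\le h-2$.

Now take a certificate as in the statement, and mark further entries as in Lemma~\ref{lem:mark}. The marked entries give the underlying classical pattern. Shade the empty rectangles of the certificate.

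Let $W$ be a window and $P$ its subsequence of marked entries. The rest of $W$ lies in the \emph{gaps} before, between and after the entries of $P$. Each gap is a union of boxes, and so is the part of a gap above or below an entry of $P$. Shade every gap that holds no filler. If a gap holds a filler $X$ of weight $k\le h$, impose the following decorations.
\begin{enumerate}
\item The gap avoids $\cH_k$, and its part above $\alpha_i$ avoids $\cH_{i-1}$ for $1\le i\le k$.
\item Its part below $\beta_k$ is shaded.
\item Suppose $k\ge2$, and let $\ell$ be the greatest length of an increasing subsequence of $X$ that ends at its last entry. The part of the gap below $\beta_1$ avoids $\id_\ell$. If $\ell\ge2$, the gap also avoids the pattern $E_\ell$ consisting of a single point, with both boxes to its right shaded and with the box $(0,0)$ avoiding $\id_{\ell-1}$.
\item For $1<i<k$, the part of the gap above $\beta_i$ avoids $\cG_{i-1}$.
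\end{enumerate}

Decoration (3) is what lets us compare the last entry of a region with a value outside it. A nonempty word avoids $E_\ell$ exactly when its last entry ends an increasing subsequence of length $\ell$. If that entry were below $\beta_1$, the whole subsequence would be. So (3) implies (F3). The filler $X$ itself satisfies (3): its entries below $\beta_1$ are smaller than its last entry, so an occurrence of $\id_\ell$ among them would contradict the choice of $\ell$. For $k=1$, condition (F3) follows from (F2).

Decorations (1) and (2) express (F1) and (F2), and given (F3), decoration (4) expresses (F4). Thus the marked entries are an occurrence of the pattern, and in any occurrence these gaps hold admissible words. By Lemma~\ref{lem:filler}, the window corresponding to $W$ then has height $\hgt(P)\le h_W$. So the pattern enforces the certificate.

All patterns used in (1)--(4) have depth at most $\fl{k/2}$. For $E_\ell$ this holds because $k\ge2$, and for $\cG_{i-1}$ because $i-1\le k-2$. Also $\ell\le k$ by Lemma~\ref{lem:run}(e). The pattern we have built therefore has depth at most $\fl{h/2}+1$, bounded length, and decorations from a finite supply.
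\end{proof}

\subsection{Preimages of mesh patterns}

\begin{theorem}\label{thm:preim}
Let $t\ge1$ and let $B$ be a finite set of mesh patterns. There is a finite set $F$ of decorated patterns, of depth at most $\fl{t/2}+1$, such that
\[
S^{-t}(\Av(B))=\Av(F).
\]
If the patterns in $B$ are classical, depth at most $\lceil t/2\rceil$ suffices. In both cases such a set $F$ can be computed from $t$ and $B$.
\end{theorem}

\begin{proof}
Let $\pi$ have length $n$, and fix an occurrence in $S^t(\pi)$ of a pattern $Q\in B$. We build a certificate in $\pi^+$ of size bounded in terms of $t$ and $Q$. It marks the added entries. We show that $S^t(\sigma)$ contains $Q$ whenever $\sigma^+$ has a copy in which the added entries correspond, and below ``copy'' means a copy of this kind.

\emph{The underlying classical pattern.} For each entry $y$ of the occurrence, $e(y)$ is the first step $p$ after $y$ is read with $a_t(p)>y$. Take $(A_t)$ for the step $e(y)$. Take also $(N_t)$ for the value $y$ and the steps strictly between the position of $y$ and $e(y)$. In a copy we then have $e(y')=e(y)'$. By~\eqref{eq:order}, the entries $y'$ form the same classical pattern in $S^t(\sigma)$. All bounds so far are at most $t-1$.

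\emph{A shaded box.} Let the box lie between the values $v_1<v_2$, where $v_1=-\infty$ for the bottom row and $v_2=n+1$ for the top row. Let it lie between the entries $y_1$ and $y_2$ of the occurrence, in this order in $S^t(\pi)$. Let $I$ be the interval from $e(y_1)$ to $e(y_2)$, with the left end included if and only if $y_1\le v_1$, and the right end included if and only if $y_2\ge v_2$. For the first or last column, use the corresponding end of $\pi^+$ instead.

Call $z$ \emph{middle} if $v_1<z<v_2$. By~\eqref{eq:order}, the box is empty exactly when no middle entry $z$ has $e(z)\in I$. The same holds in a copy. Call a step $p$ \emph{high} if $a_t(p)\ge v_2$. If $I$ has no high step, then no entry larger than $v_1$ enters stack $t+1$ during $I$, and we add the certificate $(N_{t+1})$ for this fact.

Otherwise let $s$ be the last high step in $I$, and add $(N_{t+1})$ for $v_1$ and the part of $I$ after $s$. Let $s_0$ be the last high step before $I$, or $0$ if there is none. The entry at a high step is at least $v_2$, so it is not middle. We claim that no middle entry has its position between $s_0$ and $s$.

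Suppose $z$ is the largest that does. By Lemma~\ref{lem:run}(c) we have $e(z)\le s$, so the step $e(z)$ comes before $I$ and after $s_0$. It is therefore not high, and $u=a_t(e(z))$ is a middle entry larger than $z$, read before step $s$. By the choice of $z$, the position of $u$ is less than $s_0$. But then $e(u)\le s_0$, so $u$ cannot enter stack $t$ in the later step $e(z)$. This proves the claim.

Mark the entry at $s$, add the empty rectangle $(s_0,s)\times(v_1,v_2)$, and add $(A_t)$ for $s_0$ if $s_0>0$. In a copy, a middle entry lies either before $s_0'$ or after $s'$. In the first case it enters stack $t+1$ by step $s_0'$, which is before $I'$. In the second case it enters stack $t+1$ after step $s'$, and $(N_{t+1})$ shows that this does not happen during $I'$. So the box is empty. All bounds are at most $t$.

\emph{The set $F$.} Apply Proposition~\ref{prop:enforce} with $h=t$, or with $h=t-1$ in the classical case. From the enforcing pattern, delete the $t$ points that come from the added entries, together with all boxes above or to the right of the first of them. These boxes are empty in any $\sigma^+$ when the deleted points are matched with the added entries. So the reduced pattern occurs in $\pi$, and if it occurs in $\sigma$ then $S^t(\sigma)$ contains $Q$. As $\pi$ and the occurrence vary, only finitely many reduced patterns arise. They form the required set $F$.

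\emph{Computability.} Each pattern above comes with a record of bounded size. The record gives the underlying classical pattern, the role of each point in the recursion of Lemma~\ref{lem:cert} and in this proof, and the anchors, weights and numbers $\ell$. Our proof that an occurrence forces $Q$ uses only order relations between these points and the runs of the words $P$. These conditions can be checked on the record without knowing $\pi$. So we may list all records up to the size bound and keep the patterns of those that pass the check. The resulting set contains $F$ and has the same avoiders. The sets $\cH_k$ and $\cG_k$ are computed recursively in the same way.
\end{proof}

\section{Describing West-$t$-stack-sortable permutations}

Knuth's theorem gives $\cW_t=S^{-(t-1)}(\Av(231))$, so Theorem~\ref{thm:preim} describes $\cW_t$ with depth $\fl{t/2}$. To see that this is optimal we build words whose heights are hard to tell apart.

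\begin{lemma}\label{lem:height}
Let $u$ and $w$ be words.
\begin{enumerate}
\item[(a)] $\hgt(u\ominus w)=\max(\hgt(u),\hgt(w))$.
\item[(b)] For $t\ge1$, we have $u\ominus1\in\cW_t$ if and only if $\hgt(u)\le t$.
\item[(c)] For $t\ge0$, let $\Gamma_t(u)=y\,u\,x\,z_1\dotsm z_{t+1}$, where $x<y<z_1<\dots<z_{t+1}$ are smaller than all entries of $u$. If $\hgt(u)=t$ then $\Gamma_t(u)$ has height $t+3$. If $\hgt(u)=t+1$ then it has height $t+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $w$ runs on top of the larger entries of $u$ without moving them.

For (b), if $\hgt(u)>t$ then some entry enters stack $t+1$ before $1$ is read, so it precedes $1$ in the output. Otherwise every $e(y)$ comes after the last position of $u\ominus1$. Then Lemma~\ref{lem:run}(c) gives $e(x)\le e(y)$ whenever $x<y$, and the output is increasing by~\eqref{eq:order}.

For (c), the entries of $u$ do not move once $u$ has been read. Reading $z_i$ brings $z_1$ to stack $i$, and brings no $z_j$ further. By Lemma~\ref{lem:run}(c), $y$ is in stack $\hgt(u)+1$ when $x$ is read. If $\hgt(u)=t+1$, then $y$ never moves again and $x$ ends in stack $t+2$. If $\hgt(u)=t$, then $y$ enters stack $t+2$ in the last step, and $x$ ends in stack $t+3$.
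\end{proof}

So the skew sum acts on heights as a disjunction, and $\Gamma_t$ acts as a negation at the cost of two passes. We combine them in an Ehrenfeucht--Fra\"iss\'e game. The scheme of the argument is the standard one for the alternation hierarchy of formal languages, see Thomas~\cite{T}.

Fix $d\ge1$. In the $k$-round game on words $(u,w)$, Spoiler chooses at most $d$ entries in each round, from $u$ in odd rounds and from $w$ in even rounds. Duplicator answers each with an entry of the other word. She wins if the resulting correspondence preserves equality and both orders. We write $u\preceq_k w$ if she has a winning strategy. In that case every $\Sigma_k$ sentence with at most $d$ variables per block that holds in $u$ also holds in $w$, since Spoiler can play the existential witnesses in $u$ and the counterexamples to universal quantifiers in $w$.

We also use the classical fact that Duplicator wins the ordinary $m$-move game, where Spoiler picks one element from either side in each move, on any two finite linear orders with at least $2^m$ elements each~\cite[Theorem~3.6]{L}.

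\begin{lemma}\label{lem:game}
For every $d\ge1$ and $t\ge0$ there are words $u_t$ and $w_t$, of heights $t$ and $t+1$, such that $u_t\preceq_{\fl{t/2}+1}w_t$.
\end{lemma}

\begin{proof}
Let $u_0$ be empty, let $w_0=u_1=1$, and let $w_1=12$. In both cases $u_t$ is a pattern of $w_t$, so Duplicator wins in one round.

Given $u_t$ and $w_t$, put $k=\fl{t/2}+1$, $X=\Gamma_t(w_t)$ and $Y=\Gamma_t(u_t)$. Then $Y\preceq_k X$, because Duplicator can use her strategy on $(u_t,w_t)$ and copy all other moves. Let $N=2^{(k+1)d}$, and write $X^m$ for the skew sum of $m$ copies of $X$. Define
\[
u_{t+2}=X^{2N+d+1},\qquad w_{t+2}=X^N\ominus Y\ominus X^N.
\]
By Lemma~\ref{lem:height} these words have heights $t+2$ and $t+3$.

Spoiler's first round, played in $u_{t+2}$, misses one of the $d+1$ central summands. Duplicator pairs that summand with $Y$. In both words there are at least $N$ summands on each side of this pair. On each side she matches summands by a winning strategy for the $(k+1)d$-move game on linear orders, and she copies moves inside matched summands. Inside the special pair, rounds $2,\dotsc,k+1$ form a $k$-round game in which Spoiler starts in $Y$, and she wins it because $Y\preceq_k X$. The relative order of entries in different summands depends only on the order of the summands. Hence $u_{t+2}\preceq_{k+1}w_{t+2}$.
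\end{proof}

We can now state the description.

\begin{theorem}\label{thm:main}
Let $t\ge1$.
\begin{enumerate}
\item There is a finite, computable set $F_t$ of decorated patterns of depth at most $\fl{t/2}$ such that a permutation is West-$t$-stack-sortable if and only if it avoids every pattern in $F_t$.
\item No finite set of decorated patterns of smaller depth has this property. Moreover, $\cW_t$ is defined by a $\Pi_{\fl{t/2}+1}$ sentence, but by no $\Sigma_{\fl{t/2}+1}$ sentence.
\item Finitely many mesh patterns describe $\cW_t$ if and only if $t\le2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $t=1$, part (1) is Knuth's theorem. For $t\ge2$, apply Theorem~\ref{thm:preim} to $B=\{231\}$ with $t-1$ passes, and note that $\lceil(t-1)/2\rceil=\fl{t/2}$.

Put $k=\fl{t/2}+1$. By (1) and Lemma~\ref{lem:logic}, $\cW_t$ is defined by a $\Pi_k$ sentence. Suppose a $\Sigma_k$ sentence with at most $d$ variables per block also defines it. Lemma~\ref{lem:game} gives $u_t\ominus1\preceq_k w_t\ominus1$, since Duplicator can pair the two final entries. By Lemma~\ref{lem:height}(b) the first permutation is in $\cW_t$ and the second is not, a contradiction. A description of smaller depth would give a $\Pi_{k-1}$ sentence, and hence a $\Sigma_k$ sentence. This proves (2).

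In (3), the cases $t\le2$ are the theorems of Knuth and West, and the cases $t\ge4$ follow from (2). Suppose $\cW_3$ were described by mesh patterns of length at most $m$, and let $\delta$ be decreasing of length $2m+2$. It has height $1$, so $\Gamma_1(\delta)\ominus1$ is not in $\cW_3$ and contains one of the patterns. The occurrence misses two adjacent entries of $\delta$. These lie in the same box, so exchanging them preserves the occurrence. But the exchange gives $\delta$ height $2$, so by Lemma~\ref{lem:height} the new permutation is in $\cW_3$, a contradiction.
\end{proof}

Thus \'Ulfarsson's step beyond mesh patterns at $t=3$ was unavoidable, and $t=3$ is the last case in which regions avoiding classical patterns are enough.

It also follows that both depth bounds in Theorem~\ref{thm:preim} are sharp for every $t$. The preimage of $\Av(231)$ under $S^t$ is $\cW_{t+1}$, which needs depth $\lceil t/2\rceil$. The preimage of $\Av(2341,M)$ is $\cW_{t+2}$, which needs depth $\fl{t/2}+1$.

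\section{Open problems}

\begin{enumerate}
\item Our sets $F_t$ are optimal in depth, but we have made no attempt to keep them small. Is there a list of patterns of depth $2$ for $\cW_4$ that is short enough to print? How many patterns of depth $\fl{t/2}$ does $\cW_t$ require?

\item Does Theorem~\ref{thm:preim} remain true, with a larger depth, when $B$ is an arbitrary finite set of decorated patterns?

\item Albert, Bouvel and F\'eray~\cite{ABF} also obtain first-order descriptions for compositions of stack, bubble and queue sorting operators. Which of these compositions admit descriptions by decorated patterns, and of what depth?
\end{enumerate}

\end{document}
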